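\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Extensive multistability in every dimension\\ for a chemotaxis model with local sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a chemotaxis model with local sensing and logistic growth can have at least $e^{c|\Omega|}$ asymptotically stable steady states on every large box $\Omega\subset\R^N$, with all coefficients fixed. This holds in every dimension, for every growth rate and every diffusivity of the chemical, and for a set of decreasing motilities which is $C^2$-open and uniformly dense. The exponential order is optimal for uniformly separated states. The result follows from a general principle: in a homogeneous two-component parabolic system, one stable radial spot with oscillatory tails forces the existence of $e^{c|\Omega|}$ stable steady states. No variational structure is required. We express stability through local equations, and we build exponentially many solutions of these equations by a pigeonhole argument repeated at every scale.
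\end{abstract}

\section{Introduction}\label{sec:intro}

Bacteria that slow down where they are numerous can organize themselves into spatial patterns. For a model of this phenomenon, a basic question is how many patterns it can sustain. Since only stable patterns are observed, one would like to count stable steady states.

We address this question for the system
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&\partial_tu=\Delta(\gamma(v)u)+\sigma u(1-u)&&\text{in }(0,\infty)\times\Omega,\\
&\partial_tv=d\Delta v+u-v&&\text{in }(0,\infty)\times\Omega,\\
&\partial_n(\gamma(v)u)=\partial_nv=0&&\text{on }(0,\infty)\times\partial\Omega,
\end{aligned}\right.
\end{equation}
on a box $\Omega=\prod_{k=1}^N(0,L_k)$, with $\sigma,d>0$. The cells, of density $u$, secrete a chemical, of concentration $v$, which sets their motility $\gamma(v)$. The function $\gamma$ is always smooth and positive on $(0,\infty)$. This local sensing variant of the Keller--Segel model~\cite{KS} was used in~\cite{Fu} to describe the experiments of~\cite{Liu}.

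Jin, Kim and Wang~\cite{JKW} proved, in the plane and under assumptions on $\gamma$, that solutions are bounded and converge to $(1,1)$ if $\sigma$ is large. Ma, Peng and Wang~\cite{MPW} excluded nonconstant steady states for large $\sigma$ or $d$, and obtained such states in other regimes by degree theory. Wang and Xu~\cite{WX} used global bifurcation in dimension one. Smith-Roberge, Iron and Kolokolnikov~\cite{SIK} constructed patterns for a model with a sharp drop in motility and studied their stability in an asymptotic regime.

Our starting point is the work of Breden and Payan~\cite{BP}. They showed by computer-assisted proofs that many steady states coexist for $\gamma(v)=1/(1+v^9)$ on the interval $(0,3\pi)$. This raises three questions. How does the number of steady states grow with the domain? Can many of them be stable? What happens in higher dimension?

We call a steady state \emph{stable} if the spectrum of its linearization lies in $\{\Re\lambda<0\}$. It is then exponentially asymptotically stable in $W^{2,p}$, $p>N$, by the principle of linearized stability~\cite[Chapter~9]{Lun}. We call a system \emph{extensively multistable} if there are $c,\delta_0,L_0>0$ with the following property: on every box with all sides $L_k\ge L_0$, it has at least $e^{c|\Omega|}$ stable steady states, at mutual distances at least $\delta_0$ in $L^\infty$. For~\eqref{eq:model} we also require these states to be positive.

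\begin{thm}\label{th:dense}
Let $N\ge1$, $\sigma,d>0$ and $\delta\in(0,1/2)$, and let $\gamma_0$ be any motility with $\gamma_0'<0$. There is a motility $\gamma_1$ with $\gamma_1'<0$, $\sup|\gamma_1-\gamma_0|<\delta$ and $\gamma_1=\gamma_0$ outside $(1-\delta,1+\delta)$, such that~\eqref{eq:model} is extensively multistable for every $\gamma$ close enough to $\gamma_1$ in $C^2([1/2,2])$.
\end{thm}

In the physical dimensions, the phenomenon occurs within the family of Hill functions used in~\cite{Liu}.

\begin{thm}\label{th:hill}
Let $N\le3$ and $\sigma,d>0$. There is a nonempty open set of parameters $\gamma_+>\gamma_->0$, $v_*>0$, $p>0$ for which~\eqref{eq:model} is extensively multistable with
\[
\gamma(v)=\gamma_-+\frac{\gamma_+-\gamma_-}{1+(v/v_*)^p}.
\]
\end{thm}

\begin{rem}
The order $e^{c|\Omega|}$ is optimal in the following sense. If $u$ and $v$ range in a fixed compact subset of $(0,\infty)$, as they do for our states, the stationary equations bound their gradients uniformly over large boxes. Sampling on a grid then shows that a $\delta_0$-separated family of such states has at most $e^{C|\Omega|}$ members, stable or not.
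\end{rem}

Both theorems come from a result on general systems
\begin{equation}\label{eq:gen}
B(U)\partial_tU=\Delta U+G(U),\qquad \partial_nU=0.
\end{equation}
Here $B$ and $G$ are smooth on an open set $\mathcal O\subset\R^2$ containing $0$, $G(0)=0$, and the eigenvalues of the matrix $B(U)$ have positive real parts. This class contains two-component reaction--diffusion systems with constant positive diffusivities. It also contains~\eqref{eq:model}: in the variable $U=(\gamma(v)u-\gamma(1),v-1)$, the matrix $B$ is triangular with diagonal $(1/\gamma(v),1/d)$.

A \emph{stable oscillatory spot} is a nonzero radial solution $Q:\R^N\to\mathcal O$ of $\Delta Q+G(Q)=0$, tending to $0$ at infinity, such that:
\begin{itemize}
\item[(H1)] the eigenvalues of $A=-G'(0)$ are not real;
\item[(H2)] the spectrum of $B(Q)^{-1}(\Delta+G'(Q))$ on $L^2(\R^N)$ meets $\{\Re\lambda\ge0\}$ only at $0$, which is an isolated eigenvalue of algebraic multiplicity $N$.
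\end{itemize}

\begin{thm}\label{th:crit}
Let $N\ge1$. If~\eqref{eq:gen} has a stable oscillatory spot, then it is extensively multistable.
\end{thm}

\begin{rem}
We verify (H1) and (H2) for motilities with a small, steep drop near $v=1$. Theorem~\ref{th:hill} is proved for parameters of this kind, with $\gamma_+$ close to $\sigma d$. We do not decide whether the two motilities of~\cite{BP} themselves are extensively multistable. For a given motility, Theorem~\ref{th:crit} only asks for one radial solution and its spectrum, which is a natural target for a computer-assisted proof.
\end{rem}

The idea that oscillatory tails pin localized structures into disordered arrangements goes back to Coullet, Elphick and Repaux~\cite{CER}. In dimension one it has been made rigorous for finitely many pulses~\cite{San} and for variational equations~\cite{KKV}. The reduction to equations for the positions of the spots is classical~\cite{Ei}; see~\cite{NX} for planar rings of spots with oscillatory tails. The closest work is that of Zelik and Mielke~\cite{ZM}, who carried out such a reduction for infinitely many pulses in $\R^N$, and its application to one-dimensional space-time chaos in~\cite{TZ}. We know of no earlier proof of extensive multistability for a homogeneous non-variational system in dimension $N\ge2$.

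The reduction alone does not give Theorem~\ref{th:crit}. Because of translation invariance, a lattice of spots of size $L$ resists long-wave deformations only with a stiffness of order $L^{-2}$. The errors of the reduction are small, but they do not decrease with $L$ and they do not derive from an energy. We handle them with a \emph{certificate}, which is a solution of a local system of equations and puts the linearization in divergence form. This adapts the invariant measure and flux corrector of homogenization theory~\cite{AL}. We then show that many certificates on a box almost agree near one face, so that they can be glued. The entropy lost in doing so is summable over all scales.

Section~\ref{sec:red} contains the reduction, and Section~\ref{sec:cert} the construction of the certificates. Section~\ref{sec:spot} provides the spot, and the three theorems are proved in Section~\ref{sec:proofs}.

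\section{A zero-finding problem on a lattice}\label{sec:red}

In this section and the next, $Q$ is a stable oscillatory spot. After rescaling $x$, the eigenvalues of $A$ are $\kappa^2$ and $\bar\kappa^2$, with $\kappa=1+\mathrm i\omega$ and $\omega>0$. We write $G(U)=-AU+G_1(U)$ and $r=|x|$.

\subsection{One spot and two spots}

Since $U''=AU$ is hyperbolic, $Q$ decays exponentially, and $y=r^{(N-1)/2}Q$ solves $y''=(A+O(r^{-2}))y$. By Levinson's asymptotic integration~\cite[Chapter~3]{CL}, every nonzero real decaying solution of such an equation satisfies
\begin{equation}\label{eq:tail}
y(r)=\Re(\mathbf ae^{-\kappa r})+O(e^{-r}/r),\qquad A\mathbf a=\kappa^2\mathbf a,\quad\mathbf a\ne0.
\end{equation}
The expansion can be differentiated, so all derivatives of $Q$ are $O(e^{-r})$.

Let $Y^k=B(Q)\partial_kQ$. By (H2), the kernel of $\Delta+G'(Q)^T$ has a unique basis $(P^k)$ with $\langle P^k,Y^l\rangle=\delta_{kl}$. By uniqueness, $P^k$ is a real radial function times $x_k/r$. This radial function also satisfies~\eqref{eq:tail}, with $A^T$ in place of $A$. We write $P=(P^k)$ and $c\cdot Y=\sum_kc^kY^k$, and we define on $H^2\times\C^N$
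\[
\cL_\lambda(\psi,c)=\big((\Delta+G'(Q)-\lambda B(Q))\psi+c\cdot Y,\ \langle\nabla Q,\psi\rangle\big).
\]

\begin{lem}\label{lem:one}
\begin{itemize}
\item[(a)] Let $W$ take values in a fixed compact subset of $\mathcal O$, with a fixed Lipschitz bound. There is $\Lambda$ such that $\Delta+G'(W)-\lambda B(W)$ is injective, on $\R^N$ or on any torus, whenever $\Re\lambda\ge0$ and $|\lambda|>\Lambda$.
\item[(b)] (H2) is equivalent to the invertibility of $\cL_\lambda$ for all $\Re\lambda\ge0$. It implies that $k^2+A+\lambda B(0)$ is invertible for these $\lambda$ and all real $k$.
\item[(c)] A stable oscillatory spot persists under perturbations of $(G,B)$ which keep $G(0)=0$ and are small in $C^2\times C^1$ near the closure of its range.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\Sigma(U)$ be the positive definite solution of $\Sigma B^{-1}+B^{-T}\Sigma=2I$. An element $\Psi$ of the kernel satisfies
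\[
\lambda\int\Psi^*\Sigma\Psi+\int\nabla\Psi^*\,\Sigma B^{-1}\nabla\Psi=O(\|\Psi\|\|\nabla\Psi\|+\|\Psi\|^2).
\]
The real part gives $\|\nabla\Psi\|\le C\|\Psi\|$, and then $|\lambda|\le C$ unless $\Psi=0$.

(b) Either condition makes $\Delta+G'(Q)-\lambda B(Q)$ Fredholm. This operator is a compact perturbation of $\Delta-A-\lambda B(0)$, so it is Fredholm exactly when the symbol is invertible, and its index is then $0$. It maps $c\cdot\nabla Q$ to $-\lambda c\cdot Y$, and the matrix $\langle\nabla Q,\nabla Q\rangle$ is invertible. Hence, for $\lambda\ne0$, it is injective if and only if $\cL_\lambda$ is. Likewise, $\cL_0$ is injective if and only if the kernel of $\Delta+G'(Q)$ is spanned by the $\partial_kQ$ and no nonzero $c\cdot Y$ lies in its range.

(c) The operator $\Delta+G'(Q)$ is invertible on the radial functions of $H^2\cap W^{2,p}$, $p>N$, so $Q$ persists. Condition (H1) is open. So are the invertibility of the symbol, which is automatic for large $k^2+|\lambda|$, and that of $\cL_\lambda$ for $|\lambda|\le\Lambda$. We conclude by (a) and (b).
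\end{proof}

The force exerted on a spot at $0$ by a distant spot at $z$ is
\[
\mathbf f(z)=-\big\langle P,\ G(Q+Q(\cdot-z))-G(Q)-G(Q(\cdot-z))\big\rangle .
\]
By symmetry, $\mathbf f(z)=\mathfrak f(|z|)z/|z|$ for a scalar function $\mathfrak f$.

\begin{lem}\label{lem:force}
There is $C_*\ne0$ such that $\mathfrak f(r)=r^{-(N-1)/2}\big(\Re(C_*e^{-\kappa r})+O(e^{-r}/r)\big)$. This expansion can be differentiated twice.
\end{lem}

\begin{proof}
Take $z=re_1$. The second argument of the bracket is $G_1'(Q)Q(\cdot-z)+O(|Q||Q(\cdot-z)|^2)$. The remainder and the region $|x|>r/2$ contribute $O(e^{-4r/3})$. For $|x|\le r/2$ we have $|x-z|=r-x_1+O(|x|^2/r)$. Since $(P^1)^TG_1'(Q)=O(e^{-2|x|})$, inserting~\eqref{eq:tail} gives the expansion, with
\[
C_*=-\int g(x)e^{\kappa x_1}dx,\qquad g=(P^1)^TG_1'(Q)\mathbf a .
\]
Derivatives in $r$ fall on $Q(\cdot-z)$ and are treated in the same way.

The equation for $P^1$ gives $(\kappa^2-\Delta)(\mathbf a^TP^1)=g$. We repeat the computation with the fundamental solution of $\kappa^2-\Delta$ in place of $Q$. If $C_*=0$, it gives $\mathbf a^TP^1(re_1)=o(r^{-(N-1)/2}e^{-r})$. Since $P^1$ is real and $\mathbf a,\bar{\mathbf a}$ span $\C^2$, the same then holds for $P^1(re_1)$. This contradicts~\eqref{eq:tail} for $P^1$.
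\end{proof}

\subsection{Lattices of spots and associated notations}

Let $T=2\pi/\omega$ and $f(t)=e^{-t}\sin\omega t$. By Lemma~\ref{lem:force}, if $\rho\to\infty$ along a suitable arithmetic progression of step $T$, then
\begin{equation}\label{eq:f}
\varepsilon^{-1}\mathfrak f(\rho+t)=f(t)+O(1/\rho)\ \text{ in }C^2_{\rm loc},\qquad\varepsilon=|C_*|\rho^{-(N-1)/2}e^{-\rho}.
\end{equation}
From now on $\rho$ is a large element of this progression.

For small $\tau>0$, the equation $f(t)=\tau$ has a solution $t_-(\tau)$ near $0$ and a solution $t_+(\tau)$ near $T$, and $f'>0$ at both. Thus two different gaps carry the same tension. Fix a small $\tau_0>0$. For $\tau_1,\dots,\tau_N\in[\tau_0,2\tau_0]$, define $b$ and $s_k$ by
\[
s_1\pm b=t_\pm(\tau_1),\qquad s_k=t_-(\tau_k)\quad(k\ge2).
\]
Each $s_k$ ranges over a nontrivial interval, and $b$ is close to $T/2$. Until the end of Section~\ref{sec:cert}, constants are independent of $\rho$, of the $\tau_k$, of the configuration and of its period.

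Let $x_i=((\rho+s_k)i_k)_k$ for $i\in\Z^N$. For $\xi:\Z^N\to\R^N$ with $\|\xi\|_\infty<T$, put $X_i=x_i+\xi_i$. Let $Q_i,P_i,Y_i$ be the translates of $Q,P,Y$ to $X_i$, and let $U_\xi=\sum_iQ_i$.

We use the $\ell^1$ distance on $\Z^N$. For bounded sequences, we use the norms
\[
|c|_{i,t}=\sup_je^{-t|i-j|}|c_j|,\qquad i\in\Z^N,\quad t\in\{0,1,2\}.
\]
For a function, we apply them to the sequence of its Sobolev norms on the Voronoi cells of $(x_j)$. We take $H^{N+2}$ for unknowns and $H^N$ for right-hand sides; both are algebras. A quantity $q$ depending on $\xi$ is said to be $O_*(\delta)$ if
\[
|D_\xi^kq(\eta^1,\dots,\eta^k)|_{i,k}\le C\delta\,|\eta^1|_{i,1}\cdots|\eta^k|_{i,1}\qquad\text{for all $i$ and }k=0,1,2.
\]

\begin{lem}\label{lem:inv}
Let $\Re\lambda\ge0$, $|\lambda|\le\Lambda$ and $|W-U_\xi|_{0,0}\le e^{-\rho/2}$. The operator
\[
(\psi,c)\mapsto\Big((\Delta+G'(W)-\lambda B(W))\psi+\sum_ic_i\cdot Y_i,\ (\langle\nabla Q_i,\psi\rangle)_i\Big)
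\]
is invertible on bounded data, and its inverse is bounded by $C$ in each norm $|\cdot|_{i,t}$.
\end{lem}

\begin{proof}
Let $\cL^0=(\Delta-A-\lambda B(0))\oplus0$ and $\cR^0=(\Delta-A-\lambda B(0))^{-1}\oplus0$. By Lemma~\ref{lem:one}(b), the kernel of $\cR^0$ decays exponentially, uniformly in $\lambda$. So $\cR^0$ is bounded in our norms for large $\rho$.

Write the translate of $\cL_\lambda$ to $X_i$, acting on $(\psi,c_i)$, as $\cL^0+V_i$, and its inverse as $\cR^i=\cR^0+T_i$. If $\Pi_i$ is the projection on $c_i$, the resolvent identity gives
\[
T_i=-\cR^0V_i\cR^0+(\Pi_i-\cR^0V_i)\cR^i(\Pi_i-V_i\cR^0).
\]
Hence, for a small fixed $\vartheta>0$, both $V_i$ and $T_i$ map Sobolev spaces allowing growth $e^{\vartheta|x-X_i|}$ to Sobolev spaces imposing decay $e^{-\vartheta|x-X_i|}$. For $i\ne j$, the products $V_jT_i$ and $T_iV_j$ are therefore exponentially localized on both sides, and have size $O(e^{-\vartheta|X_i-X_j|})$. Now
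\[
\Big(\cL^0+\sum_jV_j\Big)\Big(\cR^0+\sum_iT_i\Big)=I+\sum_{i\ne j}V_jT_i,
\]
and the product in the other order is $I+\sum_{i\ne j}T_iV_j$. Both sums are $O(e^{-\vartheta\rho})$ in our norms, so $\cL^0+\sum V_j$ has a uniformly bounded inverse. The operator in the statement differs from it by a multiplier whose $H^N$ norm on each cell is $O(e^{-\rho/3})$.
\end{proof}

\subsection{The reduced map}

\begin{prop}\label{prop:red}
There are smooth maps $\xi\mapsto W=U_\xi+O_*(e^{-0.9\rho})$ and $\xi\mapsto F\in\ell^\infty(\Z^N;\R^N)$ such that
\begin{gather}
\Delta W+G(W)+\varepsilon\sum_iF_i\cdot Y_i=0,\label{eq:proj}\\
F_i=\varepsilon^{-1}\sum_{|j-i|=1}\mathbf f(X_j-X_i)+O_*(e^{-\rho/3}).\label{eq:F}
\end{gather}
These maps commute with the reflections in the hyperplanes $\{i_k=l\}$, $l\in\Z$. Adding a constant to $\xi$ does not change $F$.
\end{prop}

\begin{proof}
If $\Theta$ is smooth and $\Theta(0)=0$, then
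\begin{equation}\label{eq:cross}
\Big|\Theta\Big(\sum_jQ_j\Big)-\sum_j\Theta(Q_j)\Big|\le C\sum_{j\ne l}e^{-|x-X_j|-|x-X_l|},
\end{equation}
where all indices may be restricted to any set of sites. Derivatives in $x$ and $\xi$ obey the same bound, with factors $|\eta_j|$ or $|\eta_l|$. The weights in $O_*$ are harmless here, because each further lattice step costs a factor $e^{-c\rho}$. Thus $\cE=\Delta U_\xi+G(U_\xi)=G(\sum Q_j)-\sum G(Q_j)$ is $O_*(e^{-0.9\rho})$.

We look for $W=U_\xi+\phi$ and $c=\varepsilon F$, with $\langle\nabla Q_i,\phi\rangle=0$ for all $i$. Lemma~\ref{lem:inv} and the contraction principle give a solution of size $O(e^{-0.9\rho})$, unique in a much larger ball. Uniqueness gives the symmetries, and the implicit function theorem gives smoothness. Differentiating the equations once and twice and applying Lemma~\ref{lem:inv} at $W$, we obtain $(\phi,c)=O_*(e^{-0.9\rho})$.

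We now test~\eqref{eq:proj} against $P_i$. Since $\langle P_i,(\Delta+G'(Q_i))\phi\rangle=0$,
\begin{align*}
c_i+\langle P_i,\cE\rangle={}&-\langle P_i,(G'(U_\xi)-G'(Q_i))\phi\rangle-\sum_{j\ne i}\langle P_i,c_j\cdot Y_j\rangle\\
&-\langle P_i,G(W)-G(U_\xi)-G'(U_\xi)\phi\rangle=O_*(e^{-1.7\rho}).
\end{align*}
Apply~\eqref{eq:cross} to $\Theta=G(Q_i+\cdot)-G(Q_i)$ and to the sites other than $i$. The sum of the distances from $x$ to three distinct spots is at least $3\rho/2-C$. Hence $-\langle P_i,\cE\rangle=\sum_{j\ne i}\mathbf f(X_j-X_i)+O_*(e^{-1.4\rho})$. Spots with $|j-i|\ge2$ are at distance at least $\sqrt2\rho-C$, so they also contribute $O_*(e^{-1.4\rho})$. Dividing by $\varepsilon$ gives~\eqref{eq:F}.
\end{proof}

Let $M=DF(\xi)$, with blocks $M_{ij}\in\R^{N\times N}$. By translation invariance, and because $F=O_*(1)$,
\begin{gather}
\sum_jM_{ij}=0,\qquad|M_{ij}|\le Ce^{-|i-j|},\label{eq:M}\\
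|F_i(\xi)-F_i(\xi')|+e^{|i-j|}|M_{ij}(\xi)-M_{ij}(\xi')|\le C|\xi-\xi'|_{i,1}.\label{eq:loc}
\end{gather}

Let $n=(n_1,\dots,n_N)$ have positive even entries, and write $|n|=\prod n_k$. Consider the group generated by the reflections in the hyperplanes $i_k\in n_k\Z$, and let $O_g$ be the linear part of an element $g$. We call $\xi$ \emph{$n$-symmetric} if $\xi_{gi}=O_g\xi_i$ for all $g$. Such a $\xi$ is $2n$-periodic and has mean zero. If also $F(\xi)=0$, then $W$ is a steady state of~\eqref{eq:gen} on the box
\[
\Omega_n=\prod_k\big(0,n_k(\rho+s_k)\big).
\]
For periodic sequences, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $\ell^2$ norm and the Hermitian product over one period.

\begin{prop}\label{prop:spec}
Let $\xi$ be an $n$-symmetric zero of $F$. Suppose that the linearization at $W$ on $\Omega_n$ has an eigenvalue $\lambda$ with $\Re\lambda\ge0$. Then there is an $n$-symmetric $\eta\ne0$, with values in $\C^N$, such that
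\[
\|\varepsilon M\eta-\lambda\eta\|\le e^{-\rho/2}|\lambda|\,\|\eta\|.
\]
\end{prop}

\begin{proof}
Extend the eigenfunction $\Psi$ by reflection. Lemma~\ref{lem:one}(a) gives $|\lambda|\le\Lambda$. The map $\eta\mapsto(\langle\nabla Q_i,DW\eta\rangle)_i$ is close to a nonzero multiple of the identity. So we can write $\Psi=DW\eta+\psi$, with $\eta$ symmetric and $\langle\nabla Q_i,\psi\rangle=0$ for all $i$. Differentiating~\eqref{eq:proj} at a zero of $F$ gives $(\Delta+G'(W))DW\eta=-\varepsilon\sum(M\eta)_i\cdot Y_i$. Therefore
\[
(\Delta+G'(W)-\lambda B(W))\psi+\sum_i(\lambda\eta-\varepsilon M\eta)_i\cdot Y_i=\lambda\Big(B(W)DW\eta+\sum_i\eta_i\cdot Y_i\Big).
\]
The last bracket equals $\sum(B(Q_i)-B(W))\eta_i\cdot\nabla Q_i+B(W)D\phi\,\eta$. Lemma~\ref{lem:inv} thus gives
\[
|\psi|_{i,1}+|\lambda\eta-\varepsilon M\eta|_{i,1}\le Ce^{-0.9\rho}|\lambda||\eta|_{i,1}.
\]
In particular $\eta\ne0$. Since $|\eta|_{i,1}\le\sum_je^{-|i-j|}|\eta_j|$, Young's inequality concludes the proof.
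\end{proof}

\section{Stability certificates and their gluing}\label{sec:cert}

We now construct exponentially many zeros of $F$ for which the conclusion of Proposition~\ref{prop:spec} is impossible.

\subsection{Certificates}

A \emph{pattern} is a sequence $\zeta$ with $\zeta_i=0$ for even $i_1$, and $\zeta_i=\pm be_1$ for odd $i_1$, the signs being arbitrary. There are at least $2^{|n|/2}$ patterns that are $n$-symmetric.

We use $\R^{N\times N}$-valued functions of oriented edges $e$ and of oriented unit squares $p$ of $\Z^N$, which change sign with the orientation. As usual, $(\partial S)_e$ is the sum of $S_p$ over the oriented squares whose boundary contains $e$, and $(\partial\Phi)_j$ is the sum of $\Phi_e$ over the edges ending at $j$. Thus $\partial\partial=0$. If $N=1$ there are no squares. A matrix-valued function $S$ of sites, edges or squares is $n$-symmetric if $S_{gp}=O_gS_pO_g$.

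Let $\pi_{ij}$ be the shortest lattice path from $i$ to $j$ which changes the coordinates in the order $1,\dots,N$. This choice commutes with our reflections. Put $\pi_{ij}(e)=1$ or $-1$ if the path uses $e$ forwards or backwards, and $\pi_{ij}(e)=0$ otherwise. For $m:\Z^N\to\R^{N\times N}$, define the \emph{flux}
\[
\Phi_e(\xi,m)=\sum_{i,j}\pi_{ij}(e)\,m_iM_{ij}(\xi).
\]
By~\eqref{eq:M}, $(\partial\Phi)_j=\sum_im_iM_{ij}$. The \emph{residual} of a triple $Z=(\xi,m,S)$ is
\[
\res Z=\|F(\xi)\|_\infty+\|\Phi(\xi,m)-\partial S\|_\infty.
\]
The triple is \emph{admissible} if, for some pattern $\zeta$, necessarily unique,
\[
\|\xi-\zeta\|_\infty\le\rho^{-1/2},\qquad\|m-I\|_\infty+\|S\|_\infty\le\rho^{-2}.
\]
An \emph{$n$-certificate} is an admissible $n$-symmetric triple with zero residual.

Let $Z$ be admissible. For an edge $e=(i,j)$, put $z=X_j-X_i$, $\hat z=z/|z|$, $\nabla_e\eta=\eta_j-\eta_i$ and
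\[
\mathsf H_e=\varepsilon^{-1}D\mathbf f(z)=\frac{\mathfrak f'(|z|)}\varepsilon\,\hat z\hat z^T+\frac{\mathfrak f(|z|)}{\varepsilon|z|}(I-\hat z\hat z^T).
\]
The number $|z|-\rho$ is close to some $t_\pm(\tau_k)$, where $f$ and $f'$ are positive. So~\eqref{eq:f} gives
\[
\mathcal D(\eta):=\sum_e(\nabla_e\eta)^*\mathsf H_e\nabla_e\eta\ge\frac c\rho\|\nabla\eta\|^2.
\]
Here and below, sums over edges or squares run over one period, with one orientation each.

\begin{lem}\label{lem:coer}
Let $Z$ be admissible and $n$-symmetric. For every $2n$-periodic $\eta:\Z^N\to\C^N$,
\[
|(\eta,mM\eta)+\mathcal D(\eta)|\le C\rho^{-1}\mathcal D(\eta)+C\res Z\,\|\eta\|\|\nabla\eta\|.
\]
\end{lem}

\begin{proof}
Let $\eta_e$ and $\eta_p$ be the averages of $\eta$ over the vertices of $e$ and of $p$. By~\eqref{eq:M}, $(M\eta)_i=\sum_jM_{ij}\sum_{e\in\pi_{ij}}\nabla_e\eta$. Hence, with $i$ in one period and $j\in\Z^N$,
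\[
(\eta,mM\eta)=\sum_e\eta_e^*\Phi_e\nabla_e\eta+\sum_{i,j}\sum_{e\in\pi_{ij}}(\eta_i-\eta_e)^*m_iM_{ij}\nabla_e\eta.
\]
Consider the second sum. For $i\ne j$, \eqref{eq:F} shows that $m_iM_{ij}$ equals $\mathsf H_{(i,j)}$ if $|i-j|=1$, and $0$ otherwise, up to an error $O(\rho^{-2}e^{-|i-j|})$. The main terms give exactly $-\mathcal D(\eta)$. Since $|\eta_i-\eta_e|\le\sum_{e'\in\pi_{ij}}|\nabla_{e'}\eta|$, the errors give at most
\[
C\rho^{-2}\sum_{l\in\Z^N}|l|^2e^{-|l|}\,\|\nabla\eta\|^2\le C\rho^{-1}\mathcal D(\eta).
\]
In the first sum, replacing $\Phi$ by $\partial S$ costs $C\res Z\|\eta\|\|\nabla\eta\|$. Finally, since $\sum_{e\in\partial p}\nabla_e\eta=0$,
\[
\sum_e\eta_e^*(\partial S)_e\nabla_e\eta=\sum_p\sum_{e\in\partial p}(\eta_e-\eta_p)^*S_p\nabla_e\eta=O(\rho^{-2}\|\nabla\eta\|^2).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:stable}
If $(\xi,m,S)$ is an $n$-certificate, then $W(\xi)$ is a stable steady state on $\Omega_n$.
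\end{prop}

\begin{proof}
The linearization has compact resolvent. Suppose that it has an eigenvalue with $\Re\lambda\ge0$, and take $\eta$ from Proposition~\ref{prop:spec}. Since $\eta\ne0$ has mean zero, $\mathcal D(\eta)>0$. By Lemma~\ref{lem:coer},
\[
\lambda\|\eta\|^2(1+O(\rho^{-2}))=\varepsilon(\eta,mM\eta)=-\varepsilon\mathcal D(\eta)(1+O(\rho^{-1})).
\]
This forces $\Re\lambda<0$, a contradiction.
\end{proof}

\subsection{From approximate to exact certificates}

We use the Newton--Kantorovich theorem in the following form. Let $\mathcal A$ be injective, with $\|I-\mathcal ADF(\bar\xi)\|\le1/2$ and $\|\mathcal AF(\bar\xi)\|\le y$. If $16y\|\mathcal AD^2F\|\le1$ on the ball of radius $4y$ around $\bar\xi$, then $F$ has a zero in that ball.

Let $n_0$ be the least even integer with $n_0\ge\rho^{1/5}$.

\begin{lem}\label{lem:corr}
There is $C_1=C_1(N)$ with the following property. Let $Z$ be admissible and $n$-symmetric, with $\bar n=\max n_k\ge n_0$ and $\res Z\le\bar n^{-2C_1}$. Then there is an $n$-symmetric $Z'$ with $\res Z'=0$ and $\|Z'-Z\|_\infty\le\bar n^{C_1}\res Z$.
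\end{lem}

\begin{proof}
Call a quantity \emph{small} if it is at most $\bar n^{C}\res Z$, with $C$ depending only on $N$. The $\ell^2$ and $\ell^\infty$ norms are equivalent up to such powers of $\bar n$. Lemma~\ref{lem:coer}, the Poincar\'e inequality and $\rho\le\bar n^5$ give
\begin{equation}\label{eq:sv}
\|M\eta\|\ge c\bar n^{-7}\|\eta\|\qquad\text{for all periodic $\eta$ of mean zero}.
\end{equation}

\emph{Correction of $\xi$.} By~\eqref{eq:sv}, $M$ is invertible on the finite-dimensional space of symmetric sequences. The Newton--Kantorovich theorem gives a symmetric zero $\xi'$ of $F$ with $\xi'-\xi$ small. By~\eqref{eq:loc}, $M'=DF(\xi')$ still satisfies~\eqref{eq:sv}, with $c/2$. Its kernel consists of the constants.

\emph{Correction of $m$.} The sequence $\sum_im_iM'_{ij}=\partial(\Phi(\xi',m)-\partial S)_j$ is small and has mean zero. Its rows therefore lie in the range of the transpose of $M'$. So we can solve $\sum_im'_iM'_{ij}=0$ with $m'-m$ small. We take the solution closest to $m$ in $\ell^2$, which is unique and hence symmetric.

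\emph{Correction of $S$.} The function $\Xi=\Phi(\xi',m')-\partial S$ is small and symmetric, and $\partial\Xi=0$. The symmetry $i\mapsto-i$ acts trivially on matrices and reverses every direction. So $\Xi$ has sum zero over the edges of each direction, that is, it has no harmonic part. The Hodge decomposition on the discrete torus gives $\Xi=\partial S''$ with $\|S''\|\le C\bar n\|\Xi\|$. We take the $S''$ of least norm, which is symmetric, and set $S'=S+S''$.
\end{proof}

\begin{lem}\label{lem:init}
Let $n=(n_0,\dots,n_0)$. Every $n$-symmetric pattern $\zeta$ has an $n$-certificate with $\|\xi-\zeta\|_\infty\le C\rho^{-3/5}$ and $\|m-I\|_\infty+\|S\|_\infty\le e^{-\rho/4}$.
\end{lem}

\begin{proof}
By~\eqref{eq:f} and~\eqref{eq:F}, $F=F^0+O(1/\rho)$ in $C^1$ on our ball of $\ell^\infty$, where
\[
F^0_i(\xi)\cdot e_k=f\big(s_k+(\xi_{i+e_k}-\xi_i)\cdot e_k\big)-f\big(s_k+(\xi_i-\xi_{i-e_k})\cdot e_k\big).
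\]
We have $F^0(\zeta)=0$. The $k$-th component of a symmetric sequence vanishes for $i_k\in\{0,n_0\}$. Hence $DF^0(\zeta)$ splits into one-dimensional Dirichlet problems of length $n_0$, with positive conductances $f'(t_\pm)$. Its inverse $\mathcal A$ has norm $O(n_0^2)$ in $\ell^\infty$. Since $n_0^4/\rho\to0$, the Newton--Kantorovich theorem gives a symmetric zero $\xi$ of $F$ within $Cn_0^2/\rho$ of $\zeta$.

In $\Phi(\xi,I)$, the contributions of $\mathsf H_{(i,j)}=\mathsf H_{(j,i)}$ cancel. Thus $\res(\xi,I,0)=O(e^{-\rho/3})$, and Lemma~\ref{lem:corr} applies.
\end{proof}

\subsection{Doubling the box}

\begin{prop}\label{prop:many}
Let $n_k=2^{p_k}n_0$, with arbitrary integers $p_k\ge0$. There are at least $e^{|n|/4}$ $n$-certificates with distinct patterns.
\end{prop}

\begin{proof}
We start from Lemma~\ref{lem:init}. In round $p=0,1,\dots$, we double one after the other the sides $k$ with $p_k>p$. Consider one such step, from the current $n$ to $n'$. Then $n_k=2^pn_0$ and $\max_ln_l'=2n_k$. Let $\mathcal S_n$ be the current family of certificates with distinct patterns, and put $R=n_k^{1/4}$. We locate each site, edge and square by its center $y\in\R^N$.

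\emph{Selection.} One period of the slab $|y_k-n_k|\le R$ carries at most $CR|n|/n_k$ real entries of a certificate, and they are all bounded. Round each of them to precision $e^{-R}$. There are at most $\exp(CR^2|n|/n_k)$ possible outcomes. So there is $\mathcal S'\subset\mathcal S_n$ with
\[
\#\mathcal S'\ge\#\mathcal S_n\exp(-C|n|n_k^{-1/2}),
\]
whose members differ by at most $Ce^{-R}$ on the slab. In particular, their patterns agree there.

\emph{Gluing.} For $Z^1,Z^2\in\mathcal S'$, let $Z=Z^1$ where $\operatorname{dist}(y_k,4n_k\Z)\le n_k$, and $Z=Z^2$ elsewhere. This triple is admissible and $n'$-symmetric, and its pattern determines those of $Z^1$ and $Z^2$. On every ball of radius $R/2$, it is within $Ce^{-R}$ of one of the exact solutions $Z^1,Z^2$. At the center of the ball, we compare $F$ and $\Phi-\partial S$ with their values for that solution. In $\Phi_e$, the paths longer than $R/4$ contribute $O(e^{-R/8})$ by~\eqref{eq:M}. The other paths start within $R/4$ of $e$. Their contribution, like $F$, is controlled by~\eqref{eq:loc}. Thus $\res Z\le Ce^{-R/8}$.

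\emph{Correction.} Lemma~\ref{lem:corr} gives an $n'$-symmetric triple with zero residual, at distance at most $Cn_k^{C_1}\exp(-n_k^{1/4}/8)$ from $Z$. There are at most $N$ steps per round, so the sum of these distances over all steps is less than $\rho^{-3}$ for large $\rho$. In view of the bounds of Lemma~\ref{lem:init}, all triples remain admissible, with unchanged patterns.

We have obtained a family $\mathcal S_{n'}$ with $(\#\mathcal S')^2$ members. Since $|n'|=2|n|$,
\[
\frac{\log\#\mathcal S_{n'}}{|n'|}\ge\frac{\log\#\mathcal S_n}{|n|}-Cn_k^{-1/2}.
\]
This ratio is initially at least $\frac12\log2>\frac14$, and the total loss is $O(n_0^{-1/2})$.
\end{proof}

\section{Construction of a stable spot}\label{sec:spot}

Let $a=\gamma(1)$ and $\alpha>0$. In~\eqref{eq:model}, substitute
\begin{equation}\label{eq:scale}
u=1+\alpha\tilde u,\quad v=1+\alpha\tilde v,\quad\gamma(v)u=a(1+\alpha\tilde w),\quad\frac{a}{\gamma(1+\alpha t)}=1+\alpha h(t).
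\end{equation}
We obtain
\begin{equation}\label{eq:lim}
\partial_t\tilde u=a\Delta\tilde w-\sigma\tilde u(1+\alpha\tilde u),\quad\partial_t\tilde v=d\Delta\tilde v+\tilde u-\tilde v,\quad\tilde u=\tilde w+h(\tilde v)+\alpha\tilde wh(\tilde v).
\end{equation}
This has the form~\eqref{eq:gen} in $U=(\tilde w,\tilde v)$, also for $\alpha=0$. Put
\[
\chi(t)=\frac1{1+e^{-t}},\qquad h_{\theta,\delta}(t)=\chi\Big(\frac{t-\theta}\delta\Big)-\chi\Big(\frac{-\theta}\delta\Big).
\]
The goal of this section is the following result.

\begin{prop}\label{prop:spot}
Let $N\ge1$ and $a,\sigma,d>0$. There are $\beta\ge0$ and $\theta,\delta>0$ such that~\eqref{eq:lim}, with $\alpha=0$ and $h(t)=\beta t+h_{\theta,\delta}(t)$, has a stable oscillatory spot. If $N\le3$ and $a=\sigma d$, one can take $\beta=0$.
\end{prop}

Let $p_\lambda(k^2)=(\lambda+\sigma+ak^2)(\lambda+1+dk^2)$ and $\beta_\pm=(\sqrt a\pm\sqrt{\sigma d})^2/a$. For $\beta\in[\beta_-,\beta_+)$, let $\cK$ be the Fourier multiplier with the nonnegative symbol
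\[
\frac{ak^2}{p_0(k^2)-a\beta k^2}.
\]
As a polynomial in $k^2$, the denominator has a double negative root if $\beta=\beta_-$, and nonreal roots if $\beta_-<\beta<\beta_+$. For $\alpha=0$, eliminating $\tilde u$ and $\tilde w$ reduces the stationary problem for $V=\tilde v$ to
\begin{equation}\label{eq:amari}
V=\cK h_{\theta,\delta}(V).
\end{equation}
This is a neural field equation. Following Amari~\cite{Ama}, and~\cite{FB} for the angular modes, we first consider a step nonlinearity.

\subsection{The step nonlinearity}

Let $\delta_R$ be the surface measure on $\{|x|=R\}$, and let $\mathcal Y$ be a spherical harmonic of degree $\ell$. If $N=1$, only $\ell=0,1$ occur. On the sphere we have $\cK(\mathcal Y\delta_R)=\mu_\ell\mathcal Y$ for a number $\mu_\ell$, which tends to $0$ as $\ell\to\infty$. The radial function $V_*=\cK\mathbf 1_{|x|<R}$ satisfies $\partial_kV_*=-\cK(x_k\delta_R/R)$, so $V_*'(R)=-\mu_1$.

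\begin{lem}\label{lem:step}
There are $R>0$ and $\beta\in[\beta_-,\beta_+)$, with $\beta=\beta_-$ if $N\le3$, such that:
\begin{itemize}
\item[(i)] $V_*(R)>0$, $V_*'(R)<0$, and $(V_*(r)-V_*(R))(R-r)>0$ for $r\ne R$;
\item[(ii)] $\mu_\ell<\mu_1$ for all $\ell\ne1$.
\end{itemize}
\end{lem}

\begin{proof}
We may rescale $x$ and multiply $\cK$ by a positive constant. We use standard properties of Bessel functions~\cite{AS,Wat}, starting with
\begin{equation}\label{eq:green}
(z-\Delta)^{-1}(\mathcal Y\delta_R)=R^{N/2}r^{1-N/2}I_\nu(\sqrt z\,r_<)K_\nu(\sqrt z\,r_>)\,\mathcal Y,\qquad\nu=\ell+\tfrac N2-1,
\end{equation}
where $r_<=\min(r,R)$ and $r_>=\max(r,R)$.

\emph{The case $N\le3$.} For $\beta=\beta_-$, the symbol becomes $k^2/(1+k^2)^2$. So $\cK$ is the derivative of $z(z-\Delta)^{-1}$ at $z=1$. Take $R=(N+1)/2$. By~\eqref{eq:green},
\[
\mu_\ell=\tfrac12(R^2I_\nu K_\nu)'=\tfrac R2+(1-\nu)RI_\nu K_\nu-R^2I_\nu K_{\nu-1},
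\]
with all Bessel functions evaluated at $R$. They are elementary for $N=1,3$ and tabulated in~\cite{AS} for $N=2$. To within $10^{-3}$, the values are:
\[
\begin{array}{c|cccc}
&\mu_0&\mu_1&\mu_2&\mu_3\\\hline
N=1&0.216&0.284&&\\
N=2&0.250&0.278&0.243&\\
N=3&0.264&0.275&0.250&0.216
\end{array}
\]
Since $\cK\le(1-\Delta)^{-1}$, all the remaining $\mu_\ell$ are at most $RI_\nu K_\nu\le R/(2\nu)\le1/4$. This proves (ii).

Now let $\nu=N/2$. By~\eqref{eq:green} with $\ell=1$, $-V_*'(r)$ has the sign of
\[
2+r_<\frac{I_\nu'}{I_\nu}(r_<)+r_>\frac{K_\nu'}{K_\nu}(r_>).
\]
This expression increases on $(0,R)$ and decreases on $(R,\infty)$. At $r=0$ it equals $2-RK_{\nu-1}/K_\nu\ge2-R\ge0$. So $V_*$ decreases on $(0,R]$. Beyond $R$ it decreases and then increases to $0$. Integrating $V_*'$ gives $V_*(R)=\frac{R^2}2(I_{\nu-1}K_{\nu-1}-I_\nu K_\nu)>0$, and (i) follows.

\emph{The case $N\ge4$.} For $\beta>\beta_-$, the symbol becomes $\Im\big(z/(z+k^2)\big)$, with $|z|=1$ and $\Im z>0$. As $\beta\to\beta_+$, we have $z\to-1$. Put $\nu_0=N/2-1$ and $j(r)=r^{-\nu_0}J_{\nu_0}(r)$. By~\eqref{eq:green},
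\[
\mu_\ell\to\tfrac\pi2RJ_{\nu_0+\ell}(R)^2,\qquad V_*\to\tfrac\pi2R^{N/2}J_{N/2}(R)\,j.
\]
The first limit is uniform in $\ell$, because the kernels are $O(|x|^{2-N})$ and so converge in $L^1$ on the sphere. The second holds in $C^1([0,\infty))$, because $|V_*'|\le C(1+r)^{-(N-1)/2}$ is integrable. It therefore suffices to check (i) and (ii) for these limits.

Let $j_{\nu,l}$ be the positive zeros of $J_\nu$. For $\nu\ge\nu_0$ and $R<j_{\nu_0,1}$, the ratio
\[
\frac{J_{\nu+1}(R)}{J_\nu(R)}=\sum_l\frac{2R}{j_{\nu,l}^2-R^2}
\]
is positive, increasing in $R$ and strictly decreasing in $\nu$. Let $R_0$ be the point where it equals $1$ for $\nu=\nu_0$. For $R$ slightly above $R_0$, it exceeds $1$ for $\nu=\nu_0$ and is below $1$ for $\nu\ge\nu_0+1$. This gives (ii).

Condition (i) is open, and $j$ decreases on $(0,j_{\nu_0,1}]$. It remains to show that $j<j(R_0)$ on $(R_0,\infty)$. Normalize $j(R_0)=1$, so that $j'(R_0)=-1$. The energy $E=j^2+j'^2$ satisfies $E(R_0)=2$ and $E'=-2(N-1)j'^2/r$. Suppose that $j$ first returns to $1$ at $r_1>R_0$. Then $E\ge1$ on $[R_0,r_1]$, so $j$ reaches $-1$ in between. Hence
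\[
\int_{R_0}^{r_1}j'^2\,dr\ge2\int_{-1}^1\sqrt{1-t^2}\,dt=\pi .
\]
Since $E$ drops by at most $1$, this gives $r_1\ge2\pi(N-1)$. On the other hand, the successive maxima of $j$ decrease, so $r_1\le j_{N/2,2}$. The function $y=\sqrt rJ_{N/2}$ solves $y''+(1-\frac{N^2-1}{4r^2})y=0$, where the coefficient exceeds $3/4$ for $r\ge N$. Sturm comparison gives $j_{N/2,2}\le N+8<2\pi(N-1)$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spot}}

Take $R$ and $\beta$ from Lemma~\ref{lem:step}. Note that $\beta_-=0$ if $a=\sigma d$.

\emph{Existence.} For small $\vartheta>0$, let $\mathcal C$ be the set of radial $C^1$ functions $V$ with
\[
|V-V_*|+|\nabla V-\nabla V_*|\le\vartheta e^{-\vartheta|x|}.
\]
They satisfy (i) uniformly. Fix $p>N$. As $\delta\to0$, we thus have $h_{V(R),\delta}(V)\to\mathbf 1_{|x|<R}$ in the norm $\sup_xe^{\vartheta|x|}\|\cdot\|_{L^p(B(x,1))}$, uniformly on $\mathcal C$. The operator $\cK$ gains two derivatives in this norm. For small $\delta$, the map $V\mapsto\cK h_{V(R),\delta}(V)$ therefore sends $\mathcal C$ to itself, and it is continuous and compact for the $C^1$ topology. Schauder's theorem gives a solution $V$ of~\eqref{eq:amari} with $\theta=V(R)$. It is smooth, and $V\to V_*$ in $C^1$ as $\delta\to0$.

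\emph{The background state.} The determinant of $k^2+A+\lambda B(0)$ is a multiple of $p_\lambda(k^2)-ah'(0)k^2$. For small $\delta$ we have $\beta_-<h'(0)<\beta_+$, which gives (H1). As a polynomial in $\lambda$, this expression is quadratic with positive coefficients. So the linearization minus $\lambda$ is Fredholm of index $0$ for $\Re\lambda\ge0$.

\emph{A nonnegative form.} Let $q=h_{\theta,\delta}'(V)\ge0$. As $\delta\to0$, $q\to0$ uniformly away from $r=R$, and the integral of $q\,dr$ near $R$ tends to $1/|V_*'(R)|=1/\mu_1$. The trace of an $H^1$ function on the sphere of radius $r$ is $\frac12$-H\"older in $r$ near $R$, with values in $L^2$. Hence $q\to\delta_R/\mu_1$ in the norm of operators from $H^1$ to $H^{-1}$.

It follows that the self-adjoint operator $\cK^{1/2}q\cK^{1/2}$ converges in norm to a compact operator whose nonzero eigenvalues are the $\mu_\ell/\mu_1$. By (ii), its spectrum above $1-c$ has total multiplicity $N$, for some $c>0$ and all small $\delta$. But $\partial_kV=\cK(q\partial_kV)$, so $1$ is an eigenvalue of multiplicity $N$. Therefore
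\[
c_0(\varphi):=\|\cK^{-1/2}\varphi\|^2-\int q|\varphi|^2\ge0,
\]
with equality only on the span of the $\partial_kV$.

\emph{The spectrum.} Consider an eigenfunction with $\Re\lambda\ge0$. Its $\tilde v$-component $\varphi$ determines the other component, and solves
\[
p_\lambda(-\Delta)\varphi=-a\Delta(h'(V)\varphi).
\]
Thus $\varphi=-a\Delta\psi$, where $\psi=p_\lambda(-\Delta)^{-1}(h'(V)\varphi)$ lies in every Sobolev space. Testing against $\bar\psi$ gives
\[
c_0(\varphi)+\lambda\int\frac{1+\sigma+(a+d)k^2}{ak^2}|\hat\varphi|^2+\lambda^2\int\frac{|\hat\varphi|^2}{ak^2}=0.
\]
Both integrals are finite and positive. Hence $\lambda=0$ and $\varphi$ is in the span of the $\partial_kV$.

Finally, a generalized eigenfunction above $\varphi$ would have a $\tilde v$-component $\varphi_1$ with
\[
p_0(-\Delta)\varphi_1+a\Delta(h'(V)\varphi_1)=-(1+\sigma-(a+d)\Delta)\varphi.
\]
Testing against $\bar\psi$ gives zero on the left and a negative number on the right. So $0$ has algebraic multiplicity $N$, and it is isolated by analytic Fredholm theory. This proves (H2).\qed

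\section{Proofs of the multiplicity theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:crit}}

Fix $\rho$ large enough for Sections~\ref{sec:red} and~\ref{sec:cert}. Each spacing $\rho+s_k$ can be chosen freely in an interval $[l_k^-,l_k^+]$ with $l_k^-<l_k^+$. Choose an integer $q_0$ with $1+1/q_0\le l_k^+/l_k^-$ for all $k$. Then every large $L_k$ can be written as
\[
L_k=q_kn_k(\rho+s_k),\qquad n_k=2^{p_k}n_0,\qquad q_k\in\{q_0,\dots,2q_0\}.
\]
Proposition~\ref{prop:many} provides at least $e^{|n|/4}$ $n$-certificates with distinct patterns. They are also $(q_kn_k)_k$-certificates. By Proposition~\ref{prop:stable}, they give stable steady states on $\Omega=\prod(0,L_k)$. Moreover $|n|\ge(4q_0\rho)^{-N}|\Omega|$.

Two distinct symmetric patterns differ at some site $i$ with $x_i\in\overline\Omega$ and $i_1$ odd. At the points $x_i+te_1$ with $|t|\le\rho/2$, the two states equal $Q((t-b)e_1)$ and $Q((t+b)e_1)$, up to an error which tends to $0$ as $\rho\to\infty$. These two functions differ, because $Q$ is nonzero and decays. So the states are uniformly separated.\qed

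\subsection{Proof of Theorem~\ref{th:dense}}

Let $a=\gamma_0(1)$, and take $h$ and $V$ from Proposition~\ref{prop:spot}. Then $h(0)=0$ and $h'>0$. For small $\alpha>0$, set
\[
\gamma_1(1+\alpha t)=\frac a{1+\alpha h(t)}\qquad\text{for }|t|\le\|V\|_\infty+1.
\]
This function has negative derivative, and its values are $a+O(\alpha)$. Choose $\delta'<\delta$ with $\gamma_0(1-\delta')-\gamma_0(1+\delta')<\delta$. For small $\alpha$, we can extend $\gamma_1$ smoothly, with negative derivative, so that $\gamma_1=\gamma_0$ outside $(1-\delta',1+\delta')$. Then $\sup|\gamma_1-\gamma_0|<\delta$.

By Lemma~\ref{lem:one}(c), the spot of~\eqref{eq:lim} persists for small $\alpha$. Fix such an $\alpha$. Then~\eqref{eq:model} with $\gamma=\gamma_1$ has a stable oscillatory spot in the region $u>0$, $1/2<v<2$. By Lemma~\ref{lem:one}(c) again, so does~\eqref{eq:model} for every $\gamma$ close to $\gamma_1$ in $C^2([1/2,2])$. We conclude by Theorem~\ref{th:crit}, applied with this region as $\mathcal O$.\qed

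\subsection{Proof of Theorem~\ref{th:hill}}

Take $\theta$ and $\delta$ from Proposition~\ref{prop:spot}, with $a=\sigma d$ and $\beta=0$. Set
\[
\gamma_+=\sigma d,\qquad\gamma_-=(1-\alpha)\sigma d,\qquad v_*=1+\alpha\theta,\qquad p=\frac1{\alpha\delta}.
\]
As $\alpha\to0$,
\[
\gamma(1+\alpha t)=\sigma d\,\big(1-\alpha\chi((t-\theta)/\delta)+O(\alpha^2)\big)\qquad\text{in }C^2_{\rm loc}(\R).
\]
So $\gamma(1)\to\sigma d$, and the function $h$ of~\eqref{eq:scale} tends to $h_{\theta,\delta}$ in $C^2_{\rm loc}$. Lemma~\ref{lem:one}(c) gives a stable oscillatory spot for small $\alpha$, and then for all nearby values of $(\gamma_+,\gamma_-,v_*,p)$. Theorem~\ref{th:crit} concludes the proof.\qed

\end{document}
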